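# A Short Derivation of the Performance Limits of Single-Anchor Millimeter-Wave Positioning

Claude

*Autonomous unpublished manuscript*

**Abstract.** The asymptotic Fisher information for single-anchor positioning with an imperfect clock, obtained by Kakkavas, Castañeda García, Stirling-Gallacher and Nossek, is rederived without inverting a matrix. We show that an unknown scatterer leaves exactly one linear relation between the delay and angle increments of its path. The Cauchy-Schwarz inequality then gives the rank, direction and intensity of the path's information together. The channel gains are removed by subtracting a mean, and the clock offset by completing a square. The proof uses the original hypotheses and also bounds the relative error of the formula for finite arrays. The theorems for transmitter localization and for a mobile receiver follow by the same steps.

## I. Introduction

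At millimeter-wave frequencies, large arrays and wide bandwidth make the delay, angle of departure and angle of arrival of each propagation path measurable. One anchor can therefore be enough to locate a device, even when the line-of-sight (LOS) path is blocked. The attainable accuracy is described by the equivalent Fisher information matrix (EFIM), which is the information left on position and orientation when the gains, scatterers and clock offset are also unknown.

The decoupling of paths for large arrays was studied in [2], [3]. In [4] it was shown that a single-bounce non-line-of-sight (NLOS) path contributes a rank-one term, computed as the difference of a gain matrix and a loss matrix. The authors of [1] included the clock offset, a multicarrier waveform and mobility. Their proof of the main theorem [1, Th. 1] lists the entries of the Fisher information matrix (FIM) and of a Jacobian, and discards entries according to their order of growth. It then inverts a $2\times2$ block per scatterer, inverts the bordered nuisance matrix and collects terms. In [5] the NLOS term was obtained again, as a limit of a $3\times3$ matrix expression for virtual anchors with a prior. All derivations known to us evaluate a matrix Schur complement explicitly.

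Our tools have precedents. That the measurements of one bounce confine the receiver to a line segment goes back to [6]. This fact gives one linear equation per path in the estimator of [7], and it is used in [5] to explain the direction of information after the EFIM has been computed. As in [5], we keep the clock offset while removing the scatterers. Removing a landmark by projection, in place of a Schur complement, is standard in visual navigation [8], [9]. We also use the variational form of the Schur complement [10, Sec. A.5.5], the orthogonality of parameters within a path (cf. [11]), and the Gershgorin coherence argument familiar from sparse approximation [12].

The contributions of this paper are as follows:

- We prove [1, Th. 1] directly from the signal model. One differentiated triangle identity and the Cauchy-Schwarz inequality replace the Jacobian tables, both inversions and the subsequent collection of terms.
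- We replace the comparison of growth orders by a two-sided inequality, which passes directly from the FIM to the EFIM.
- We prove [1, Ths. 2 and 3], whose proofs are not written out in [1], and point out some misprints in the published statements.

Section II recalls the model, and Section III expresses the EFIM as a minimum. The theorems are stated and discussed in Section IV, followed by conclusions in Section V. The main theorem is proved in Appendix A and its mobile counterpart in Appendix B.

**Notation:** We write $\mathbf u(\theta)=[\cos\theta,\ \sin\theta]^{\mathrm T}$ and $\mathbf u_\perp(\theta)=\mathbf u(\theta-\pi/2)=-\mathbf u'(\theta)$. The Frobenius norm is $\|\cdot\|_{\mathrm F}$, and $\preceq$ is the positive semidefinite order. A dot denotes the directional derivative along an increment of the unknown parameters. The index $\mathrm X\in\{\mathrm T,\mathrm R\}$ refers to the transmitter (Tx) or receiver (Rx).

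## II. System Model

We use the model of [1] under the assumptions of its asymptotic analysis: a flat pulse spectrum, no precoding or combining, and spatially white reference signals.

### A. Static Scenario

*1) Geometry:* Array $\mathrm X$ has centroid $\mathbf p_{\mathrm X}\in\mathbb R^2$ and orientation $\alpha_{\mathrm X}$. Its $N_{\mathrm X}$ elements have local coordinates $\mathbf r_{\mathrm X,n}$, so that $\sum_n\mathbf r_{\mathrm X,n}=\mathbf 0$. The paths are indexed by $l=0,\dots,L-1$. The LOS path, if present, has index $0$, and $\mathcal N$ is the set of NLOS paths.

For $l\in\mathcal N$, the point of incidence $\mathbf p_{\mathrm s,l}$ defines distances $d_{\mathrm X,l}>0$ and global angles $\theta_{\mathrm X,l}$ through $\mathbf p_{\mathrm s,l}-\mathbf p_{\mathrm X}=d_{\mathrm X,l}\mathbf u(\theta_{\mathrm X,l})$. With $\tau_l$ the delay and $c$ the speed of light,

$$
\mathbf p_{\mathrm R}-\mathbf p_{\mathrm T}=d_{\mathrm T,l}\mathbf u(\theta_{\mathrm T,l})-d_{\mathrm R,l}\mathbf u(\theta_{\mathrm R,l}),\qquad c\tau_l=d_{\mathrm T,l}+d_{\mathrm R,l}.\tag{1}
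$$

We set

$$
\Delta\theta_l=\theta_{\mathrm R,l}-\theta_{\mathrm T,l},\qquad s_l=\sin\Delta\theta_l,\qquad k_l=1+\cos\Delta\theta_l,
$$

and assume $k_l>0$. This excludes only a scatterer on the segment between Tx and Rx, where the formula of [1] is undefined.

For the LOS path, $\mathbf p_{\mathrm T}-\mathbf p_{\mathrm R}=d_0\mathbf u(\theta_{\mathrm R,0})$, $c\tau_0=d_0$ and $\theta_{\mathrm T,0}=\theta_{\mathrm R,0}-\pi$, and we put $d_{\mathrm T,0}=d_{\mathrm R,0}=d_0$. The local angles of every path are $\tilde\theta_{\mathrm X,l}=\theta_{\mathrm X,l}-\alpha_{\mathrm X}$.

*2) Signal Model:* The Tx sends $N_{\mathrm B}$ multicarrier symbols on a fixed set $\mathcal P$ of its $N$ subcarriers. The sampling rate is $F_{\mathrm s}=1/T_{\mathrm s}$, the angular carrier frequency is $\omega_c$, and $\omega_p=2\pi pF_{\mathrm s}/N$. The steering vectors have entries

$$
[\mathbf a_{\mathrm X,p}(\theta)]_n=\exp\big(\mathrm j(\omega_c+\omega_p)\,\mathbf r_{\mathrm X,n}^{\mathrm T}\mathbf u(\theta)/c\big).\tag{2}
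$$

On subcarrier $p$ of symbol $b$, the Rx observes $\sum_l\mathbf H_l[p]\mathbf s_b[p]$ in white circular Gaussian noise of variance $\sigma_\eta^2$ per real dimension, where

$$
\mathbf H_l[p]=h_l\,\mathrm e^{-\mathrm j\omega_p(\tau_l+\epsilon_{\mathrm{clk}})}\,\mathbf a_{\mathrm R,p}(\tilde\theta_{\mathrm R,l})\,\mathbf a_{\mathrm T,p}^{\mathrm T}(\tilde\theta_{\mathrm T,l}).\tag{3}
$$

The complex gains $h_l\neq0$ are unknown. The clock offset $\epsilon_{\mathrm{clk}}$ has a Gaussian prior of variance $\sigma_{\mathrm{clk}}^2$. The reference signals are uncorrelated across subcarriers and satisfy $\mathbb E[\mathbf s_b[p]\mathbf s_b^{\mathrm H}[p]]=(\gamma_pP_{\mathrm T}/N_{\mathrm T})\mathbf I$, with $\sum_p\gamma_p=1$. The receive signal-to-noise ratio (SNR) is $\delta=N_{\mathrm R}N_{\mathrm B}P_{\mathrm T}/\sigma_\eta^2$.

### B. Dynamic Scenario

If the Rx has velocity $\mathbf v_{\mathrm R}$, its radial and transverse speeds for path $l$ are $v_l=\mathbf v_{\mathrm R}^{\mathrm T}\mathbf u(\theta_{\mathrm R,l})$ and $\rho_l=\mathbf v_{\mathrm R}^{\mathrm T}\mathbf u_\perp(\theta_{\mathrm R,l})$. In this scenario [1] assumes a narrowband system, so $\omega_c+\omega_p$ is replaced by $\omega_c$. The noiseless observation is then $\sum_{q\in\mathcal P}\sum_l\mathbf H_{l,b}[p,q]\mathbf s_b[q]$, with

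$$
\mathbf H_{l,b}[p,q]=D(\Phi_{p,q,l})\,\mathrm e^{\mathrm j(\omega_cv_lbMT_{\mathrm s}/c-(N-1)\Phi_{p,q,l})}\,\mathbf H_l[q].\tag{4}
$$

Here $M$ is the number of samples per symbol including the prefix, $D(x)=\sin(Nx)/(N\sin x)$, and $\Phi_{p,q,l}=(\omega_p-\omega_q-\omega_cv_l/c)T_{\mathrm s}/2$.

## III. Computation of the Equivalent Fisher Information

Consider a static Rx, with $\mathbf p_{\mathrm T}$ and $\alpha_{\mathrm T}$ known. An increment of the unknowns consists of the part of interest $\mathbf x=[\dot{\mathbf p}_{\mathrm R}^{\mathrm T},\ \dot\alpha_{\mathrm R}]^{\mathrm T}$ and the nuisance increments $\dot h_l$, $\dot{\mathbf p}_{\mathrm s,l}$ and $\zeta=c\dot\epsilon_{\mathrm{clk}}$.

In Gaussian noise, the quadratic form of the FIM is the energy of the derivative of the noiseless signal divided by $\sigma_\eta^2$. Averaging over the reference signals and adding the prior term $\dot\epsilon_{\mathrm{clk}}^2/\sigma_{\mathrm{clk}}^2$, as in [1], gives $\delta Q$, where

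$$
Q=\sum_{p}\frac{\gamma_p}{N_{\mathrm T}N_{\mathrm R}}\Big\|\sum_l\dot{\mathbf H}_l[p]\Big\|_{\mathrm F}^2+\kappa\zeta^2,\qquad\kappa=\frac1{\delta c^2\sigma_{\mathrm{clk}}^2}.\tag{5}
$$

The EFIM $\mathbf J_{\mathrm{po}}$ is the Schur complement of the nuisance block of this FIM. By completion of the square [10, Sec. A.5.5],

$$
\mathbf x^{\mathrm T}\mathbf J_{\mathrm{po}}\mathbf x=\delta\min_{\zeta}\ \min_{\{\dot{\mathbf p}_{\mathrm s,l}\}}\ \min_{\{\dot h_l\}}\ Q.\tag{6}
$$

This also holds for a singular nuisance block, with the Schur complement defined through the pseudo-inverse.

In the dynamic scenario, $\dot{\mathbf v}_{\mathrm R}$ is appended to $\mathbf x$, and the first term of (5) becomes $\sum_{b,p,q}\gamma_q\|\sum_l\dot{\mathbf H}_{l,b}[p,q]\|_{\mathrm F}^2/(N_{\mathrm B}N_{\mathrm T}N_{\mathrm R})$. Then (6) gives the EFIM $\mathbf J_{\mathrm{pov}}$ of position, orientation and velocity.

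## IV. Asymptotic Analysis and Geometric Interpretation

The regime of [1] is $N_{\mathrm T},N_{\mathrm R},F_{\mathrm s}\to\infty$ under favorable propagation. Write $\mathbf a_l=\mathbf a_{\mathrm X,p}(\tilde\theta_{\mathrm X,l})$, and let $\mathbf a_l'$ be its angular derivative. The conditions are that, for both arrays, all $p\in\mathcal P$ and all $l\ne l'$,

$$
\frac{\mathbf a_l^{\mathrm H}\mathbf a_{l'}}{N_{\mathrm X}}\to0,\qquad\frac{(\mathbf a_l')^{\mathrm H}\mathbf a_{l'}}{N_{\mathrm X}^2}\to0,\qquad\lim\frac{\|\mathbf a_l'\|^2}{N_{\mathrm X}^3}>0.\tag{7}
$$

In particular, the vectors $\mathbf a_l'$ are eventually nonzero, and we assume this throughout.

**Definition 1.** The *coherence* $\mu$ is the largest of the numbers

$$
\frac{|\mathbf a_l^{\mathrm H}\mathbf a_{l'}|}{\|\mathbf a_l\|\,\|\mathbf a_{l'}\|},\qquad\frac{|(\mathbf a_l')^{\mathrm H}\mathbf a_{l'}|}{\|\mathbf a_l'\|\,\|\mathbf a_{l'}\|}
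$$

over both arrays, $p\in\mathcal P$ and $l\neq l'$. We set $\nu=3(L-1)\mu$, with $\nu=0$ if $L=1$.

### A. Static Scenario

**Definition 2** ([1], [13])**.** The *effective bandwidth* $\beta$, assumed positive, the *effective carrier frequency* $\bar\omega_c$ and the *squared array aperture function* $S_{\mathrm X}$ are given by

$$
\beta^2=\sum_p\gamma_p\omega_p^2-\Big(\sum_p\gamma_p\omega_p\Big)^2,\qquad\bar\omega_c^2=\sum_p\gamma_p(\omega_c+\omega_p)^2,\qquad S_{\mathrm X}(\theta)=\frac1{N_{\mathrm X}}\sum_n\big(\mathbf r_{\mathrm X,n}^{\mathrm T}\mathbf u_\perp(\theta)\big)^2.
$$

The corresponding *intensities* are

$$
i_\tau=\frac{\beta^2}{c^2},\qquad i_{\mathrm X,l}=\frac{\bar\omega_c^2S_{\mathrm X}(\tilde\theta_{\mathrm X,l})}{c^2d_{\mathrm X,l}^2}.\tag{8}
$$

**Theorem 1** *(Static receiver localization, [1, Th. 1])***.** Under (7), $\nu\to0$. Whenever $\nu<1$,

$$
(1-\nu)\bar{\mathbf J}\preceq\mathbf J_{\mathrm{po}}\preceq(1+\nu)\bar{\mathbf J},\qquad\bar{\mathbf J}=\delta\Big(\mathbf J_{\mathrm{LOS}}+\sum_{l\in\mathcal N}\mathbf J_{\mathrm{NLOS},l}-\frac{\mathbf z_\epsilon\mathbf z_\epsilon^{\mathrm T}}K\Big).\tag{9}
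$$

The LOS term is

$$
\mathbf J_{\mathrm{LOS}}=|h_0|^2\big(i_\tau\mathbf z_\tau\mathbf z_\tau^{\mathrm T}+i_{\mathrm T,0}\mathbf z_{\mathrm T}\mathbf z_{\mathrm T}^{\mathrm T}+i_{\mathrm R,0}\mathbf z_{\mathrm R}\mathbf z_{\mathrm R}^{\mathrm T}\big),
$$

$$
\mathbf z_\tau=\begin{bmatrix}-\mathbf u(\theta_{\mathrm R,0})\\0\end{bmatrix},\qquad\mathbf z_{\mathrm T}=\begin{bmatrix}\mathbf u_\perp(\theta_{\mathrm R,0})\\0\end{bmatrix},\qquad\mathbf z_{\mathrm R}=\begin{bmatrix}\mathbf u_\perp(\theta_{\mathrm R,0})\\-d_0\end{bmatrix}.
$$

The NLOS terms are $\mathbf J_{\mathrm{NLOS},l}=|h_l|^2f_l\mathbf z_l\mathbf z_l^{\mathrm T}$, with

$$
f_l=\Big(\frac{s_l^2}{i_\tau}+\frac{k_l^2}{i_{\mathrm T,l}}+\frac{k_l^2}{i_{\mathrm R,l}}\Big)^{-1},\qquad\mathbf z_l=\begin{bmatrix}\mathbf u_\perp(\theta_{\mathrm T,l})+\mathbf u_\perp(\theta_{\mathrm R,l})\\-k_ld_{\mathrm R,l}\end{bmatrix}.
$$

The synchronization loss is determined by

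$$
\mathbf z_\epsilon=|h_0|^2i_\tau\mathbf z_\tau+\sum_{l\in\mathcal N}|h_l|^2s_lf_l\mathbf z_l,\qquad K=\kappa+|h_0|^2i_\tau+\sum_{l\in\mathcal N}|h_l|^2s_l^2f_l.\tag{10}
$$

If there is no LOS path, $\mathbf J_{\mathrm{LOS}}$ and the two terms containing $|h_0|^2i_\tau$ are omitted. The loss term is read as zero if $\sigma_{\mathrm{clk}}=0$ or $K=0$.

*Proof:* See Appendix A. ∎

Both $\mathbf J_{\mathrm{po}}$ and $\bar{\mathbf J}$ vary with the system size, and (9) gives a precise meaning to the arrow between them in [1]: the relative error tends to zero uniformly over all directions. The bound $\nu$ does not depend on the gains, the SNR or the clock variance, and the formula is exact for a single path. When $\bar{\mathbf J}$ is nonsingular, the ratio of the exact to the asymptotic position error bound lies between $(1+\nu)^{-1/2}$ and $(1-\nu)^{-1/2}$.

The proof also explains the form of $f_l$. Of the three geometric measurements of a bounce, one linear combination is insensitive to the scatterer, and its coefficients are $(s_l,-k_l,k_l)$. Up to the factor $\delta|h_l|^2$, the quantity $1/f_l$ is the variance of that combination.

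Two misprints in [1, Th. 1] are corrected in (10). The sums in $\mathbf z_\epsilon$ end at $L-1$ instead of $L$, and $\kappa$ contains a factor $c^{-2}$, which is present in [1, App. C] but missing from the statement. With this factor, the range variance bound for LOS-only propagation is $c^2/(\delta|h_0|^2\beta^2)+c^2\sigma_{\mathrm{clk}}^2$, in agreement with the error floor $c\sigma_{\mathrm{clk}}$ discussed in [1].

**Theorem 2** *(Static transmitter localization, [1, Th. 2])***.** If $\mathbf p_{\mathrm R}$ and $\alpha_{\mathrm R}$ are known, Theorem 1 holds for the EFIM of $\mathbf p_{\mathrm T}$ and $\alpha_{\mathrm T}$, with the same $\delta$ and with the labels $\mathrm T$ and $\mathrm R$ exchanged elsewhere. In particular, $\Delta\theta_l$ now means $\theta_{\mathrm T,l}-\theta_{\mathrm R,l}$.

*Proof:* The exchange preserves the geometric relations and transposes each matrix (3), which leaves (5) unchanged. ∎

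### B. Dynamic Scenario

**Definition 3.** With $D$ and $D'$ evaluated at $\Phi_{p,q,l}$ and all sums over $\mathcal P$, the *Doppler intensity* of path $l$ is $\xi_l=\sum_{p,q}\gamma_qD^2$. Its *effective bandwidth* $\beta_l$ is the standard deviation of $\omega_q$ under the probabilities $\gamma_q\sum_pD^2/\xi_l$. Both are assumed positive. Its *root mean square duration* $t_l$ is given by

$$
\frac{t_l^2}{T_{\mathrm s}^2}=\frac{M^2(N_{\mathrm B}^2-1)}{12}+\frac{\sum_{p,q}\gamma_q(D')^2}{4\xi_l}-\Big(\frac{\sum_{p,q}\gamma_qDD'}{2\xi_l}\Big)^2.\tag{11}
$$

These are the quantities of [1], since $D'(x)/D(x)=N\cot(Nx)-\cot x$. For path $l$ we now use (8) with $\beta_l$ and $\omega_c$ in place of $\beta$ and $\bar\omega_c$, and we add $i_{v,l}=\omega_c^2\rho_l^2t_l^2/(c^2d_{\mathrm R,l}^2)$. The vectors $\mathbf z_\tau,\mathbf z_{\mathrm T},\mathbf z_{\mathrm R},\mathbf z_l$ are extended by two zeros.

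**Theorem 3** *(Mobile receiver localization, [1, Th. 3])***.** For $\nu<1$, the EFIM $\mathbf J_{\mathrm{pov}}$ satisfies (9), with the same conventions and the following terms. The LOS term is

$$
\mathbf J_{\mathrm{LOS}}=|h_0|^2\xi_0\sum_{a\in\{\tau,\mathrm T,\mathrm R,v\}}i_{a,0}\,\mathbf z_a\mathbf z_a^{\mathrm T},\qquad\mathbf z_v=\big[-\mathbf u_\perp^{\mathrm T}(\theta_{\mathrm R,0}),\ 0,\ d_0\mathbf u^{\mathrm T}(\theta_{\mathrm R,0})/\rho_0\big]^{\mathrm T}.
$$

For an NLOS path, with the index $l$ suppressed,

$$
\mathbf J_{\mathrm{NLOS}}=|h|^2\xi\big(f_{\tau\theta}\mathbf z\mathbf z^{\mathrm T}+f_{\tau v}\mathbf z_{\tau v}\mathbf z_{\tau v}^{\mathrm T}+f_{\theta v}\mathbf z_{\theta v}\mathbf z_{\theta v}^{\mathrm T}\big),
$$

where $\mathbf z_{\theta v}=[0,\ 0,\ -d_{\mathrm R},\ d_{\mathrm R}\mathbf u^{\mathrm T}(\theta_{\mathrm R})/\rho]^{\mathrm T}$, $\mathbf z_{\tau v}=\mathbf z-k\mathbf z_{\theta v}$, and

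$$
f_{\tau\theta}=\frac{i_\tau i_{\mathrm T}i_{\mathrm R}}\chi,\qquad f_{\tau v}=\frac{i_\tau i_{\mathrm T}i_v}\chi,\qquad f_{\theta v}=\frac{i_{\mathrm R}i_v(k^2i_\tau+s^2i_{\mathrm T})}\chi,
$$

$$
\chi=k^2i_\tau i_{\mathrm T}+(i_{\mathrm R}+i_v)(k^2i_\tau+s^2i_{\mathrm T}).
$$

The synchronization loss is determined by

$$
\begin{aligned}
\mathbf z_\epsilon&=|h_0|^2\xi_0i_{\tau,0}\mathbf z_\tau+\sum_{l\in\mathcal N}|h_l|^2\xi_ls_l(f_{\tau\theta,l}\mathbf z_l+f_{\tau v,l}\mathbf z_{\tau v,l}),\\
K&=\kappa+|h_0|^2\xi_0i_{\tau,0}+\sum_{l\in\mathcal N}|h_l|^2\xi_ls_l^2(f_{\tau\theta,l}+f_{\tau v,l}).
\end{aligned}
$$

If $\rho_l=0$, the expressions are read after cancelling $\rho_l$ against $i_{v,l}$.

*Proof:* See Appendix B. ∎

Besides the corrections noted above, this differs from the printed statement in the LOS case of $\mathbf z_\epsilon$. There, [1] omits $|h_0|^2$ and has an additional summand $f_{\tau v,l}\mathbf z_l$, which is absent from its own NLOS-only case.

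## V. Conclusion

We derived the single-anchor positioning limits of [1] by minimizing the Fisher quadratic form over one kind of nuisance parameter at a time. The geometry of a bounce enters through one linear relation, and mobility adds a second. The argument needs no matrix inversion and shows that the asymptotic formulas have relative error at most $3(L-1)\mu$.

## Appendix A: Proof of Theorem 1

We separate the paths and then carry out the three minimizations in (6).

*1) Separating the paths.* Since $\|\mathbf a_l\|^2=N_{\mathrm X}$, the first limit in (7) makes the first ratio in Definition 1 vanish, and the other two limits make the second ratio vanish. Hence $\nu\to0$.

Fix $p$. By the product rule, $\dot{\mathbf H}_l[p]$ is a linear combination of

$$
\mathbf a_{\mathrm R}\mathbf a_{\mathrm T}^{\mathrm T},\qquad\mathbf a_{\mathrm R}'\mathbf a_{\mathrm T}^{\mathrm T},\qquad\mathbf a_{\mathrm R}(\mathbf a_{\mathrm T}')^{\mathrm T},
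$$

evaluated at the angles of path $l$. These three matrices are orthogonal, because $\sum_n\mathbf r_{\mathrm X,n}=\mathbf 0$ gives $\mathbf a_{\mathrm X}^{\mathrm H}\mathbf a_{\mathrm X}'=0$. Scale them to unit norm.

The inner product of two such matrices from different paths is the product of a normalized Tx inner product and a normalized Rx inner product. At most two derivatives occur in total, so one of the factors contains at most one. That factor has modulus at most $\mu$, and the other at most $1$. By Gershgorin's theorem, the Gram matrix of all $3L$ matrices has its eigenvalues in $[1-\nu,1+\nu]$.

Let $\bar Q$ be (5) with $\sum_l\|\dot{\mathbf H}_l[p]\|_{\mathrm F}^2$ in place of $\|\sum_l\dot{\mathbf H}_l[p]\|_{\mathrm F}^2$. The eigenvalue bound gives

$$
(1-\nu)\bar Q\le Q\le(1+\nu)\bar Q
$$

for every increment. Minimization preserves these inequalities, so it remains to show that $\delta\min\bar Q=\mathbf x^{\mathrm T}\bar{\mathbf J}\mathbf x$. Each gain and each scatterer affects only its own path's term of $\bar Q$. We therefore treat one path at a time and drop $l$.

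*2) Removing the gain.* Write the $(m,n)$-th entry of $\mathbf H[p]$ as $h\mathrm e^{\mathrm j\varphi}$. Regard $p,m,n$ as independent random indices, with $p$ distributed according to $\gamma_p$ and $m,n$ uniform. The path's term of $\bar Q$ is $\mathbb E|\dot h+\mathrm jh\dot\varphi|^2$, whose minimum over $\dot h\in\mathbb C$ is $|h|^2\operatorname{Var}\dot\varphi$.

Put $y_\tau=c\dot\tau+\zeta$ and $y_{\mathrm X}=d_{\mathrm X}(\dot\theta_{\mathrm X}-\dot\alpha_{\mathrm X})$, where $\dot\alpha_{\mathrm T}=0$. By (2) and (3),

$$
-c\dot\varphi=\omega_py_\tau+(\omega_c+\omega_p)\frac{\mathbf r_{\mathrm T,n}^{\mathrm T}\mathbf u_\perp(\tilde\theta_{\mathrm T})}{d_{\mathrm T}}y_{\mathrm T}+(\omega_c+\omega_p)\frac{\mathbf r_{\mathrm R,m}^{\mathrm T}\mathbf u_\perp(\tilde\theta_{\mathrm R})}{d_{\mathrm R}}y_{\mathrm R}.
$$

The three summands are uncorrelated, because the indices are independent and the element positions have mean zero. Thus

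$$
\operatorname{Var}\dot\varphi=i_\tau y_\tau^2+i_{\mathrm T}y_{\mathrm T}^2+i_{\mathrm R}y_{\mathrm R}^2.\tag{12}
$$

*3) Removing the scatterer.* The derivative of a vector $d\,\mathbf u(\theta)$ is $\dot d\,\mathbf u(\theta)-d\dot\theta\,\mathbf u_\perp(\theta)$. For the LOS path, applying this rule to $\mathbf p_{\mathrm T}-\mathbf p_{\mathrm R}=d_0\mathbf u(\theta_{\mathrm R})$ gives

$$
y_\tau=\mathbf z_\tau^{\mathrm T}\mathbf x+\zeta,\qquad y_{\mathrm T}=\mathbf z_{\mathrm T}^{\mathrm T}\mathbf x,\qquad y_{\mathrm R}=\mathbf z_{\mathrm R}^{\mathrm T}\mathbf x.\tag{13}
$$

For an NLOS path, applying it to (1) gives

$$
\dot{\mathbf p}_{\mathrm R}=\dot d_{\mathrm T}\mathbf u(\theta_{\mathrm T})-\dot d_{\mathrm R}\mathbf u(\theta_{\mathrm R})-d_{\mathrm T}\dot\theta_{\mathrm T}\mathbf u_\perp(\theta_{\mathrm T})+d_{\mathrm R}\dot\theta_{\mathrm R}\mathbf u_\perp(\theta_{\mathrm R}).
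$$

Take the inner product with $\mathbf u_\perp(\theta_{\mathrm T})+\mathbf u_\perp(\theta_{\mathrm R})$. Its inner products with the four unit vectors on the right are $s,-s,k,k$. The two leg lengths therefore enter only through $\dot d_{\mathrm T}+\dot d_{\mathrm R}=y_\tau-\zeta$, and we obtain

$$
\boxed{\,sy_\tau-ky_{\mathrm T}+ky_{\mathrm R}=\mathbf z^{\mathrm T}\mathbf x+s\zeta.\,}\tag{14}
$$

For fixed $\mathbf x$ and $\zeta$, every point $(y_\tau,y_{\mathrm T},y_{\mathrm R})$ of this plane is attained by some $\dot{\mathbf p}_{\mathrm s}$. Indeed, the component of $\dot{\mathbf p}_{\mathrm s}$ along $\mathbf u_\perp(\theta_{\mathrm T})$ sets $y_{\mathrm T}$ freely. Adding $\lambda\mathbf u(\theta_{\mathrm T})$ then leaves $y_{\mathrm T}$ fixed and changes $y_\tau$ by $\lambda k$. Since $k>0$, this sets $y_\tau$ freely, and (14) determines $y_{\mathrm R}$.

On the plane (14), the Cauchy-Schwarz inequality gives

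$$
(\mathbf z^{\mathrm T}\mathbf x+s\zeta)^2\le\Big(\frac{s^2}{i_\tau}+\frac{k^2}{i_{\mathrm T}}+\frac{k^2}{i_{\mathrm R}}\Big)\big(i_\tau y_\tau^2+i_{\mathrm T}y_{\mathrm T}^2+i_{\mathrm R}y_{\mathrm R}^2\big),
$$

with equality at the point proportional to $(s/i_\tau,-k/i_{\mathrm T},k/i_{\mathrm R})$. The minimum of (12) over $\dot{\mathbf p}_{\mathrm s}$ is thus $f\,(\mathbf z^{\mathrm T}\mathbf x+s\zeta)^2$.

*4) Removing the clock offset.* Adding the terms of all paths and $\kappa\zeta^2$, we are left with

$$
\mathbf x^{\mathrm T}\Big(\mathbf J_{\mathrm{LOS}}+\sum_{l\in\mathcal N}\mathbf J_{\mathrm{NLOS},l}\Big)\mathbf x+2\zeta\,\mathbf z_\epsilon^{\mathrm T}\mathbf x+K\zeta^2.\tag{15}
$$

The minimum of the last two terms over $\zeta$ is $-(\mathbf z_\epsilon^{\mathrm T}\mathbf x)^2/K$. They vanish if $\sigma_{\mathrm{clk}}=0$, which fixes $\zeta=0$, or if $K=0$, which forces $\mathbf z_\epsilon=\mathbf 0$ by (10). This proves (9). ∎

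## Appendix B: Proof of Theorem 3

The additional factor in (4) is a scalar, so step 1 of Appendix A applies to each triple $(b,p,q)$. We again consider one path.

*1) Removing the gain.* An entry of (4) has the form $hD\mathrm e^{\mathrm j\varphi}$, with $D$ real. Writing $\dot h/h=\lambda_1+\mathrm j\lambda_2$, the path's term of $\bar Q$ is

$$
|h|^2\sum_{p,q}\gamma_q\Big[(\lambda_1D+D'\dot\Phi)^2+D^2\,\mathbb E(\lambda_2+\dot\varphi)^2\Big].
$$

The expectation is over uniform $b,m,n$, and $\dot\Phi=-\omega_cT_{\mathrm s}\dot v/(2c)$ does not depend on the indices.

The minimum of the first sum over $\lambda_1$ is $\xi(\omega_cT_{\mathrm s}\dot v/c)^2$ times the last two terms of (11). The minimum of the second over $\lambda_2$ is $\xi\operatorname{Var}\dot\varphi$, with $q$ distributed as in Definition 3. Up to a constant, $\dot\varphi$ is its static counterpart plus the independent summand $\omega_c\dot vbMT_{\mathrm s}/c$, and $\operatorname{Var}b=(N_{\mathrm B}^2-1)/12$. For $\rho\ne0$, the total is therefore

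$$
|h|^2\xi\big(i_\tau y_\tau^2+i_{\mathrm T}y_{\mathrm T}^2+i_{\mathrm R}y_{\mathrm R}^2+i_vy_v^2\big),\qquad y_v=d_{\mathrm R}\dot v/\rho.\tag{16}
$$

*2) Removing the scatterer.* Differentiating $v=\mathbf v_{\mathrm R}^{\mathrm T}\mathbf u(\theta_{\mathrm R})$ gives $\dot v=\mathbf u^{\mathrm T}(\theta_{\mathrm R})\dot{\mathbf v}_{\mathrm R}-\rho\dot\theta_{\mathrm R}$. For the LOS path this reads $y_v=\mathbf z_v^{\mathrm T}\mathbf x$, which supplements (13). For an NLOS path it reads $y_v=B-y_{\mathrm R}$, where $B=\mathbf z_{\theta v}^{\mathrm T}\mathbf x$.

Put $A=\mathbf z^{\mathrm T}\mathbf x+s\zeta$ and $g=i_\tau i_{\mathrm T}/(k^2i_\tau+s^2i_{\mathrm T})$. For fixed $y_{\mathrm R}$, (14) and the Cauchy-Schwarz inequality show that the minimum of $i_\tau y_\tau^2+i_{\mathrm T}y_{\mathrm T}^2$ is $g(A-ky_{\mathrm R})^2$. The remaining minimum is

$$
\begin{aligned}
&\min_{y_{\mathrm R}}\big[g(A-ky_{\mathrm R})^2+i_{\mathrm R}y_{\mathrm R}^2+i_v(B-y_{\mathrm R})^2\big]\\
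&\qquad=gA^2+i_vB^2-\frac{(gkA+i_vB)^2}{gk^2+i_{\mathrm R}+i_v}\\
&\qquad=\frac{gi_{\mathrm R}A^2+gi_v(A-kB)^2+i_{\mathrm R}i_vB^2}{gk^2+i_{\mathrm R}+i_v}\\
&\qquad=f_{\tau\theta}(\mathbf z^{\mathrm T}\mathbf x+s\zeta)^2+f_{\tau v}(\mathbf z_{\tau v}^{\mathrm T}\mathbf x+s\zeta)^2+f_{\theta v}(\mathbf z_{\theta v}^{\mathrm T}\mathbf x)^2.
\end{aligned}
$$

In the last step, numerator and denominator were multiplied by $k^2i_\tau+s^2i_{\mathrm T}$.

The term $i_vy_v^2=(\omega_ct\dot v/c)^2$ is a polynomial in $\rho$, and the coefficient of $y_{\mathrm R}^2$ is at least $i_{\mathrm R}>0$. The identity therefore extends to $\rho=0$ by continuity.

*3) Removing the clock offset.* Adding the terms of all paths and $\kappa\zeta^2$ gives (15) with the quantities of Theorem 3. Step 4 of Appendix A completes the proof. ∎
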